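\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\title{Entire Solutions of the Dirichlet Problem on a Plane Algebraic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the Laplacian with a polynomial datum on an arbitrary real algebraic plane curve, bounded or not. Our aim is to decide when it has a solution that is harmonic in the whole plane.

Using Laurent expansions at infinity, we prove that such a solution exists only if a polynomial one does, and we bound its degree explicitly. On any curve, the data of degree at most $N$ for which this happens span at most $2N+2$ dimensions.

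As a consequence, we solve the problem posed by Chamberland and Siegel in 2001: the curves on which every polynomial agrees with a harmonic polynomial are the lines and an explicit family of conics.

Finally, we strengthen the recent solution of the planar Khavinson--Shapiro conjecture: three data, of degrees two and three, already characterize the ellipse.
\end{abstract}

\section{Introduction}
\subsection{History}
A perfect fluid enclosed in a rotating cylindrical vessel has a stream function that is harmonic in the cross section and equal to a multiple of $|x|^2$ on the wall. The torsion of an elastic bar leads to the same Dirichlet problem. Its solution is a polynomial for an ellipse or an equilateral triangle, but has singularities for a square. One would like to know which polynomial data, on which algebraic curves, have a solution with no singularity in the whole plane.

The known answers concern special curves. Ebenfelt \cite{E} located the singularities for $x_1^4+x_2^4=1$. Hansen and Shapiro \cite{HS}, and then Lundberg \cite{L}, found obstructions in closed \emph{lightning bolts}, that is, closed polygons with vertices on the complexified curve and characteristic sides. Render proved non-existence results in any dimension, under positivity assumptions on the leading form \cite{R1} and for boundaries made of several hypersurfaces \cite{R2}. These questions are surveyed in \cite{KL1}. The case of a zero datum goes back to \cite{FNS}.

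A second line of work looks for the curves on which \emph{every} polynomial datum has a polynomial solution. Chamberland and Siegel \cite{CS} posed this problem. They solved it when the degree of the solution is not allowed to exceed that of the datum, and otherwise obtained necessary conditions for curves of degree greater than two. For bounded domains, Khavinson and Shapiro \cite{KS} had conjectured that only ellipsoids qualify. This was proved under restrictions on the degree of the solutions in \cite{KSt,LR}, for some families of plane curves in \cite{T}, and recently in the plane by Shao and Zhan \cite{SZ}. Their theorem is the closest to ours. It concerns bounded domains and assumes polynomial solvability for all data. To our knowledge, the problem of Chamberland and Siegel has remained open for unbounded curves, and no general result was available for an individual datum.

Our approach has points in common with the work of Conca, Malik and Munnier \cite{CMM} on the detection of a solid moving in a perfect fluid. They treat the boundary as a level set of a quadratic function minus the stream function. They turn the boundary condition into an identity between Laurent series, obtain the potential by keeping the powers of one sign, and read the geometry from the coefficients at infinity. We also use level sets and Laurent series, with the branches at infinity of the complexified curve in place of their conformal mapping.

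\subsection{Problem settings}
\subsubsection*{Curves and coordinates}
Let $P\in\mathbf R[x_1,x_2]$ have degree $d\geq1$ and leading form $P_d$. On $\mathbf C^2$ we use the coordinates $z:=x_1+ix_2$ and $w:=x_1-ix_2$, so that the real plane is $\{w=\bar z\}$. We regard all polynomials as functions of $(z,w)$ and set $V:=\{P=0\}\subset\mathbf C^2$.

\begin{defn}[Angular index]
We say that $P$ has \emph{real directions} if $P_d$ is a product of real linear forms. If, in addition, the zero lines of these forms make angles in $\pi\mathbf Q$ with one another, the \emph{angular index} $k$ is the least positive integer such that all these angles belong to $(\pi/k)\mathbf Z$. In all other cases $k:=0$.
\end{defn}

\subsubsection*{Data and solutions}
A \emph{datum} is a polynomial $p$ with complex coefficients. Every function harmonic in $\mathbf R^2$ can be written $h=F(z)+G(w)$ with $F$ and $G$ entire, and is thereby defined on $\mathbf C^2$.

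\begin{defn}[Solutions]
An \emph{entire solution} for the datum $p$ is a function $h=F(z)+G(w)$, with $F$ and $G$ entire, such that $h=p$ on $V$. It is a \emph{polynomial solution} if $F$ and $G$ are polynomials.
\end{defn}

An entire function that vanishes on an infinite bounded subset of an irreducible algebraic curve vanishes on the whole curve. So when every irreducible component of $V$ contains a real arc, the condition simply says that $h=p$ on the real curve. When $P$ is squarefree, a harmonic polynomial $h$ is a solution if and only if $P$ divides $h-p$.

\subsubsection*{Laurent series and germs}
We denote by $\mathcal M$ the field of germs of meromorphic functions at $s=\infty$. For $b\in\mathcal M$, the polynomial $[b]_+$ is obtained by keeping the nonnegative powers in the Laurent series of $b$. We denote by $\mathcal D$ the group, under composition, of the germs $\gamma\in\mathcal M$ of the form
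\[
\gamma(s)=\lambda(\gamma)s+O(1),\qquad|\lambda(\gamma)|=1 .
\]
A germ $g\neq\mathrm{id}$ with $\lambda(g)=1$ is \emph{parabolic}. It can be written
\[
g(s)=s\big(1+as^{-\kappa}+O(s^{-\kappa-1})\big),\qquad \kappa\geq1,\quad a\neq0,
\]
and we call $\kappa$ its \emph{order} and $a$ its \emph{coefficient}. For a function $f$ holomorphic for large $|s|$, we set $\delta_\gamma f:=f\circ\gamma-f$, so that
\begin{equation}\label{cocycle}
\delta_{\gamma\circ\tilde\gamma}f=(\delta_\gamma f)\circ\tilde\gamma+\delta_{\tilde\gamma}f .
\end{equation}
All estimates on germs refer to $s\to\infty$.

\subsection{Main results}
Our first result holds for every $P$ and for each datum separately.

\begin{theorem}\label{T1}
If a datum of degree at most $N$ has an entire solution, then it has a polynomial solution of degree at most $N+k$.
\end{theorem}

The existence of an entire solution is thus decided by a finite linear system. This system is rarely solvable:

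\begin{theorem}\label{T2}
The restrictions to $V$ of the data of degree at most $N$ that have an entire solution form a space of dimension at most $2N+2$. In particular, if $P$ is squarefree and $d\geq3$, at least one of the data
\begin{equation}\label{three}
|x|^2,\qquad x_1|x|^2,\qquad x_2|x|^2
\end{equation}
has no entire solution.
\end{theorem}

For comparison, the harmonic polynomials of degree at most $N$ already span $2N+1$ dimensions. We can now answer the question of \cite{CS}.

\begin{theorem}[Problem of Chamberland and Siegel]\label{T3}
Let $P$ be any nonconstant real polynomial. Every polynomial is the sum of a harmonic polynomial and a multiple of $P$ if and only if $d\leq2$ and $k\leq1$.
\end{theorem}

In other words, $P$ must define a line or a conic, and the only conics excluded are the hyperbolas and pairs of crossing lines whose asymptotes meet at a rational multiple of $\pi$. By Theorem~\ref{T1}, for squarefree $P$ the list does not grow if entire solutions are allowed.

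Finally, for bounded domains we obtain:

\begin{theorem}[Three data]\label{T4}
Let $\Omega\subset\mathbf R^2$ be a bounded domain.
\begin{enumerate}
\item Assume that $\partial\Omega$ lies in the zero set of a nonzero real polynomial. Then every function harmonic in $\mathbf R^2$ that agrees on $\partial\Omega$ with a polynomial is itself a polynomial. If each of the data \eqref{three} agrees on $\partial\Omega$ with such a function, $\Omega$ is the interior of an ellipse.
\item With no assumption on $\partial\Omega$, if each of the data \eqref{three} agrees on $\partial\Omega$ with a harmonic polynomial, $\Omega$ is the interior of an ellipse.
\end{enumerate}
\end{theorem}

The second statement contains the theorem of \cite{SZ}, with three data in place of all polynomials.

\subsection{Outline of the paper}
Section~\ref{examples} gives examples showing the limits of these results. In Section~\ref{infinity}, we translate the Dirichlet problem into a question about a group of germs at infinity, which is answered in Section~\ref{invariant}. In Section~\ref{degree}, we bound the degree of the solutions and prove Theorems~\ref{T1} and \ref{T2}. Theorems~\ref{T3} and \ref{T4} are proved in Section~\ref{conics}, and Section~\ref{conclusion} lists what remains open.

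\section{Examples of Solvable Data}\label{examples}
As in \cite[Section 2]{CMM}, we choose the harmonic function first and take the curve to be a level set.

Let $n\geq3$, $0<c<1/8$ and $P:=|x|^2-\Re(z^n)-c$, so that $k=n$. This polynomial is negative at the origin and positive on $|x|=1/2$. Hence $\{P<0\}$ has a bounded component, and by the maximum principle the only solution for the datum $|x|^2$ is $\Re(z^n)+c$. So the degree in Theorem~\ref{T1} cannot be bounded in terms of $N$ alone, and the datum $|x|^2$ does not suffice in Theorem~\ref{T4}.

Next, let $p$ be real, not harmonic, of degree $N\geq2$, and let $P:=\Re(z^{N+1})-p$. Then $P$ is squarefree, since its leading form is, and no nonzero polynomial of degree at most $N$ vanishes on $V$. The datum $p$ and the harmonic data are solvable. The bound $2N+2$ is therefore attained.

The set where $|x|^2<1+\frac14\Re(e^z)$ also has a bounded component, on which the datum $|x|^2$ has a transcendental entire solution. So the first assertion of Theorem~\ref{T4} needs an algebraic boundary.

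Lastly, $e^{\pi x_1}\sin(\pi x_2)$ vanishes on the curve $x_2(x_2-1)=0$. Theorem~\ref{T1} therefore cannot assert that the given entire solution is itself a polynomial.

\section{The Curve at Infinity}\label{infinity}
\subsection{Curves with a non-real direction}
This case, which is close to the setting of \cite{R1}, only requires Liouville's Theorem.

\begin{lemma}\label{nonreal}
If $P$ does not have real directions, every entire solution for a datum of degree at most $N$ is a polynomial of degree at most $N$.
\end{lemma}

\begin{proof}
A form $\alpha z+\beta w$ is proportional to a real one if and only if $|\alpha|=|\beta|$. Since $P_d$ is real, it has factors $w-\zeta z$ and $z-\bar\zeta w$ with $|\zeta|<1$. Fix $q\in(|\zeta|,1)$. As $z\to\infty$, the function $\eta\mapsto z^{-d}P(z,\eta z)$ converges locally uniformly to $P_d(1,\eta)$. By Hurwitz's Theorem, for every large $z$ there is a point $(z,w)\in V$ with $|w|\leq q|z|$. The same holds with $z$ and $w$ exchanged.

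Let $F(z)+G(w)$ be a solution and let $\mu(r)$ be the maximum of $|F|$ and $|G|$ on the disk of radius $r$. Evaluating the equation at these points gives $\mu(r)\leq\mu(qr)+Cr^N$ for large $r$. By iteration $\mu(r)=O(r^N\log r)$, and the result follows.
\end{proof}

\subsection{The group of a curve with real directions}
Assume now that $P$ has real directions, so that
\[
P_d=c\prod_{j=1}^d(w-\zeta_jz),\qquad|\zeta_j|=1 .
\]
The real line of angle $\theta$ corresponds to $\zeta=e^{-2i\theta}$. Hence, for an integer $M\geq1$,
\begin{equation}\label{index}
\zeta_1^M=\dots=\zeta_d^M\quad\Longleftrightarrow\quad k\geq1\text{ and }k\text{ divides }M .
\end{equation}

Set $m:=d!$ and $\rho(s):=e^{2i\pi/m}s$. By Puiseux's Theorem, for $z=s^m$ large, the roots of $P(z,\cdot)$ are elements of $\mathcal M$ with leading terms $\zeta_js^m$. Their $m$-th roots form the finite set
\[
\mathcal B:=\{\varphi\in\mathcal D\,:\,P(s^m,\varphi(s)^m)=0\}.
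\]
Outside a compact set, every point of $V$ has the form $(s^m,\varphi(s)^m)$ with $\varphi\in\mathcal B$. The set $\mathcal B$ is stable under composition with $\rho$ on either side.

Let $\mathcal G\subset\mathcal D$ be the group generated by the germs $\varphi^{-1}\circ\tilde\varphi$ with $\varphi,\tilde\varphi\in\mathcal B$. Its orbits are the lightning bolts of \cite{HS,L}, followed near infinity. Observe that $\rho\in\mathcal G$. Since each $\lambda(\varphi)^m$ is one of the $\zeta_j$, we also have
\begin{equation}\label{mult}
\lambda(\gamma)^{mk}=1,\qquad(\gamma\in\mathcal G).
\end{equation}

\begin{lemma}\label{transfer}
Let $F(z)+G(w)$ be an entire solution for a datum $p$ of degree at most $N$, and set $f(s):=F(s^m)$.
\begin{enumerate}
\item For every $\gamma\in\mathcal G$, we have $\delta_\gamma f=O(s^{mN})$.
\item Let $u$ be a polynomial such that $\delta_\gamma(f-u)$ is bounded for every $\gamma\in\mathcal G$. Then $u(s)=F_0(s^m)$ for a polynomial $F_0$, and there is a polynomial $G_0$ such that $p-F_0(z)-G_0(w)$ is constant on each irreducible component of $V$. If all the $\delta_\gamma(f-u)$ tend to $0$, these constants are $0$.
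\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma=\varphi^{-1}\circ\tilde\varphi$, the points $(s^m,\tilde\varphi(s)^m)$ and $(\gamma(s)^m,\tilde\varphi(s)^m)$ both lie on $V$. Subtracting the equations at these two points eliminates $G$ and gives $\delta_\gamma f=O(s^{mN})$. By \eqref{cocycle}, the estimate extends to $\mathcal G$.

For the second statement, note that a polynomial $u$ with $\delta_\rho u$ bounded is a polynomial in $s^m$, because $\delta_\rho u$ vanishes at $0$. This applies to our $u$, since $\delta_\rho f=0$. For $\varphi\in\mathcal B$, define
\[
b_\varphi(\sigma):=p\big(\varphi^{-1}(\sigma)^m,\sigma^m\big)-u\big(\varphi^{-1}(\sigma)\big)
=G(\sigma^m)+(f-u)\big(\varphi^{-1}(\sigma)\big).
\]
The first expression shows that $b_\varphi\in\mathcal M$ and that $b_{\rho\circ\varphi}=b_\varphi\circ\rho^{-1}$. The second shows that
\[
b_\varphi-b_{\tilde\varphi}=\big(\delta_{\varphi^{-1}\circ\tilde\varphi}(f-u)\big)\circ\tilde\varphi^{-1},
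\]
which is bounded. Fix $\varphi$. Taking $\tilde\varphi=\rho\circ\varphi$, we see that $[b_\varphi]_+=G_0(\sigma^m)$ for a polynomial $G_0$.

On the branch given by any $\tilde\varphi\in\mathcal B$, with $\sigma=\tilde\varphi(s)$, we have
\[
p-F_0(z)-G_0(w)=b_{\tilde\varphi}(\sigma)-[b_\varphi]_+(\sigma).
\]
This is bounded, and it tends to $0$ under the additional assumption. A polynomial that is bounded on an irreducible algebraic curve is constant on it, and the lemma follows.
\end{proof}

\begin{lemma}\label{connected}
If $\mathcal G$ contains no parabolic germ, any two irreducible components of $V$ meet in $\mathbf C^2$.
\end{lemma}

\begin{proof}
Two disjoint components would have a common point at infinity, by B\'ezout's Theorem. They would then carry branches $\varphi,\tilde\varphi\in\mathcal B$ with $\lambda(\varphi)^m=\lambda(\tilde\varphi)^m$. After composing $\tilde\varphi$ on the left with a power of $\rho$, we have $\lambda(\varphi)=\lambda(\tilde\varphi)$ and $\varphi\neq\tilde\varphi$. So $\varphi^{-1}\circ\tilde\varphi$ would be parabolic.
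\end{proof}

\section{Almost Invariant Entire Functions}\label{invariant}
This section is devoted to the following result, in which the curve no longer appears.

\begin{prop}\label{main}
Let $\mathcal G$ be a subgroup of $\mathcal D$, let $K\geq0$ be an integer, and let $f$ be an entire function such that $\delta_\gamma f=O(s^K)$ for every $\gamma\in\mathcal G$. Then there is a polynomial $u$ such that $\delta_\gamma(f-u)$ is bounded for every $\gamma\in\mathcal G$. If $\mathcal G$ contains a parabolic germ, $u$ can be chosen so that all the $\delta_\gamma(f-u)$ tend to $0$.
\end{prop}

The functions $\delta_\gamma f$ belong to $\mathcal M$, and this remains true when a polynomial is subtracted from $f$. We distinguish three cases. The use of commutators in the second is borrowed from the theory of non-solvable groups of germs, see \cite{N}.

\subsection{No parabolic germ}
Here $\lambda$ is injective on $\mathcal G$, so $\mathcal G$ is abelian. Assume that all the $\delta_\gamma f$ are $O(s^j)$ for some $j\geq1$, and let $\beta(\gamma)$ be the coefficient of $s^j$ in $\delta_\gamma f$. By \eqref{cocycle},
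\[
\beta(\gamma\circ\tilde\gamma)=\lambda(\tilde\gamma)^j\beta(\gamma)+\beta(\tilde\gamma),
\]
and commutativity gives
\[
(\lambda(\tilde\gamma)^j-1)\beta(\gamma)=(\lambda(\gamma)^j-1)\beta(\tilde\gamma).
\]
If $\lambda(\tilde\gamma)^j\neq1$ for some $\tilde\gamma$, then $\beta(\gamma)=c(\lambda(\gamma)^j-1)$ with $c$ independent of $\gamma$, and we replace $f$ by $f-cs^j$. Otherwise $\mathcal G$ is finite and $\beta$ is a homomorphism into $\mathbf C$, so $\beta=0$. In both cases all the $\delta_\gamma f$ are now $O(s^{j-1})$. Descending from $j=K$ to $j=1$ proves the proposition.

\subsection{Transversal parabolic germs}
Assume that $\mathcal G$ contains parabolic germs $g_1,g_2$, of orders $\kappa_1,\kappa_2$ and coefficients $a_1,a_2$, such that either $\kappa_1\neq\kappa_2$, or $\kappa_1=\kappa_2$ and $a_1/a_2\notin\mathbf R$. We show that $f$ is a polynomial, so that $u=f$ works.

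If $\kappa_1\neq\kappa_2$, Taylor's formula gives
\[
g_1\circ g_2-g_2\circ g_1=(\kappa_2-\kappa_1)a_1a_2\,s^{1-\kappa_1-\kappa_2}+O(s^{-\kappa_1-\kappa_2}).
\]
So $g_3:=(g_2\circ g_1)^{-1}\circ g_1\circ g_2$ is parabolic, of order $\kappa_3=\kappa_1+\kappa_2$ and coefficient $a_3=(\kappa_2-\kappa_1)a_1a_2$. If $\kappa_1=\kappa_2$, we only use $g_1$ and $g_2$.

For every angle $\theta$, one of the numbers $A_j:=a_je^{-i\kappa_j\theta}$ has a nonzero real part. This is clear when $\kappa_1=\kappa_2$. When $\kappa_1\neq\kappa_2$ and both $A_1$ and $A_2$ are purely imaginary, $A_3=(\kappa_2-\kappa_1)A_1A_2$ is real and nonzero. By compactness, $\max_j|\Re A_j|\geq2c$ for some $c>0$ independent of $\theta$. Moreover, for $s=re^{i\theta}$,
\[
|g_j^{\pm1}(s)|=r\big(1\pm r^{-\kappa_j}\Re A_j+O(r^{-\kappa_j-1})\big).
\]
Set $\kappa:=\max_j\kappa_j$. There are therefore $R,C>0$ such that, whenever $|s|\geq R$, one of the germs $\gamma=g_j^{\pm1}$ satisfies
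\[
|\gamma(s)|\leq|s|-c|s|^{1-\kappa},\qquad|f(\gamma(s))-f(s)|\leq C|s|^K .
\]
Start from any point $s_0$ and repeat this step. Each step reduces the modulus by at least $c|s_0|^{1-\kappa}$, so we enter the disk $|s|<R$ after at most $|s_0|^\kappa/c$ steps. Hence $f(s_0)=O(|s_0|^{K+\kappa})$, and $f$ is a polynomial.

\subsection{Aligned parabolic germs}
In the remaining case, $\mathcal G$ contains a parabolic germ $g$, of order $\kappa$ and coefficient $a$, and every parabolic germ of $\mathcal G$ has order $\kappa$ and a coefficient in $a\mathbf R$.

Let $\mathcal G_1$ be the kernel of $\lambda$ in $\mathcal G$. Coefficients add under composition, so they define an injective homomorphism from $\mathcal G_1$ into $a\mathbf R$. In particular $\mathcal G_1$ is abelian. For $\gamma\in\mathcal G$, the germ $\gamma\circ g\circ\gamma^{-1}$ has coefficient $\lambda(\gamma)^\kappa a$. Therefore
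\begin{equation}\label{normal}
\lambda(\gamma)^\kappa=\pm1,\qquad\gamma\circ g=g^{\pm1}\circ\gamma .
\end{equation}

\subsubsection*{Reduction to bounded differences}
If $b\in\mathcal M$ has leading term $\beta s^j$ with $j\neq0$, then
\begin{equation}\label{lead}
\delta_gb=ja\beta s^{j-\kappa}+O(s^{j-\kappa-1}).
\end{equation}
By subtracting suitable multiples of $s^j$, $j\geq1$, from $f$, we can thus cancel one after the other all the terms of $\delta_gf$ of degree at least $1-\kappa$. So we may assume that $\delta_gf=O(s^{-\kappa})$, and then $\delta_{g^{-1}}f=O(s^{-\kappa})$ as well. For any $\gamma\in\mathcal G$, relations \eqref{cocycle} and \eqref{normal} give
\[
\delta_g(\delta_\gamma f)=(\delta_{g^{\pm1}}f)\circ\gamma-\delta_gf=O(s^{-\kappa}).
\]
By \eqref{lead}, $\delta_\gamma f$ cannot have a pole at infinity. Let $\chi(\gamma)$ be its limit. By \eqref{cocycle}, $\chi:\mathcal G\to\mathbf C$ is a homomorphism, and $\chi(g)=0$.

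\subsubsection*{Vanishing of the limits}
It remains to prove that $\chi=0$. Since $\gamma^{2\kappa}\in\mathcal G_1$ for every $\gamma\in\mathcal G$, it suffices to show that $\chi(\tilde g)=0$ for a parabolic germ $\tilde g\in\mathcal G$ of coefficient $\tau a$, with $\tau>0$.

We use the classical Fatou coordinate \cite[\S10]{M}. Take $t:=s^\kappa/(\kappa a)$ as a variable on a half plane $\Pi:=\{\Re t>R\}$, for one choice of the root $s$. In this variable
\[
g(t)=t+1+O(|t|^{-1/\kappa}),\qquad \tilde g(t)=t+\tau+O(|t|^{-1/\kappa}),\qquad g'(t)=1+O(|t|^{-1-1/\kappa}).
\]
For $R$ large, both germs map $\Pi$ into itself, and their iterates tend to infinity with $\Re g^n(t)\geq R+n/2$. Fix $t_0\in\Pi$. The products $(g^n)'=\prod_{j<n}g'\circ g^j$ converge uniformly, so
\[
\alpha(t):=\lim_{n\to\infty}\big(g^n(t)-g^n(t_0)\big)
\]
is holomorphic on $\Pi$. For $R$ large we have $|\alpha'-1|<1/2$, so $\alpha$ is injective. Since $g$ and $\tilde g$ commute, the definition gives $\alpha\circ g=\alpha+1$ and $\alpha\circ\tilde g=\alpha+\tau$.

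Choose integers $n\to\infty$ and $l=l(n)$ with $n\tau-l\to0$. As $\alpha(t_0)=0$, there are points $t_n\to t_0$ with $\alpha(t_n)=n\tau-l$. Injectivity yields $\tilde g^{\,n}(t_0)=g^l(t_n)$. Summing the increments of $f$ along the two orbits, we get
\[
f(\tilde g^{\,n}(t_0))=n\chi(\tilde g)+o(n),\qquad f(g^l(t_n))=l\chi(g)+o(l)=o(n).
\]
Hence $\chi(\tilde g)=0$. This completes the proof of Proposition~\ref{main}.\qed

\section{Degree of the Solutions}\label{degree}
\subsection{Polynomial solutions}
Let $\mathcal H_N$ be the space of harmonic polynomials that agree on $V$ with a datum of degree at most $N$. We say that $V$ is \emph{nodal} if $k\geq1$ and $R(z)=Q(w)$ on $V$ for some polynomials $R$ and $Q$ of degree $k$.

\begin{prop}\label{deg}
Assume that $P$ has real directions.
\begin{enumerate}
\item If $h\in\mathcal H_N$ has degree $M>N$, then $k\geq1$, $k$ divides $M$, and the leading form of $h$ is a multiple of $w^M-\zeta_1^Mz^M$.
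\item If $V$ is nodal, every $h\in\mathcal H_N$ agrees on $V$ with a harmonic polynomial of degree at most $N$.
\item If $V$ is not nodal, every $h\in\mathcal H_N$ has degree at most $N+k$, and $\dim\mathcal H_N\leq2N+2$.
\end{enumerate}
\end{prop}

The proof of the third point takes the polynomial part of a fractional power, as in the construction of Faber polynomials and of the approximate roots of \cite{AM}.

\begin{proof}
1. Let $Az^M+Bw^M$ be the leading form of $h$. Since $h=O(|z|^N)$ on each branch of $V$, we have $A+B\zeta_j^M=0$ for all $j$. Thus $B\neq0$, and \eqref{index} applies.

2. If $h$ has degree $M>N$, the harmonic polynomial $R(z)^{M/k}-Q(w)^{M/k}$ has degree $M$ and vanishes on $V$. By the first point, its leading form is proportional to that of $h$. Subtracting a multiple of it lowers the degree of $h$, and we repeat.

3. Suppose that $h=F(z)+G(w)\in\mathcal H_N$ has degree $M>N+k$. We prove that $V$ is nodal. By the first point, $k\geq1$ and $f(s):=F(s^m)$ has leading term $As^{mM}$ with $A\neq0$. Define
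\[
v(s):=s^{mk}\Big(\frac{f(s)}{As^{mM}}\Big)^{k/M}=s^{mk}\big(1+O(1/s)\big)\in\mathcal M .
\]
For $\gamma\in\mathcal G$, the first part of Lemma~\ref{transfer} gives
\[
\Big(\frac{v\circ\gamma}{v}\Big)^M=\Big(\frac{f\circ\gamma}{f}\Big)^k=1+O(s^{-m(M-N)}).
\]
By \eqref{mult}, the quotient $(v\circ\gamma)/v$ tends to $1$. Hence $\delta_\gamma v=O(s^{m(k+N-M)})$, which tends to $0$. The same is true of $\delta_\gamma u$ for $u:=[v]_+$.

We apply the second part of Lemma~\ref{transfer} to the zero solution of the zero datum and to this $u$. It gives polynomials $F_0$ and $G_0$ with $\deg F_0=k$ and $F_0(z)+G_0(w)=0$ on $V$. Since $|w|\sim|z|$ on $V$, also $\deg G_0=k$. So $V$ is nodal.

Consequently, when $V$ is not nodal, all degrees in $\mathcal H_N$ are at most $N+k$. The interval $(N,N+k]$ contains at most one multiple of $k$, and in that degree the leading form is determined up to a factor. So the harmonic polynomials of degree at most $N$ have codimension at most one in $\mathcal H_N$.
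\end{proof}

\subsection{Proofs of Theorems~\ref{T1} and \ref{T2}}
Let $F(z)+G(w)$ be an entire solution for a datum $p$ of degree at most $N$. If $P$ does not have real directions, Lemma~\ref{nonreal} gives both the degree bound and the dimension bound. So assume that it does.

By the first part of Lemma~\ref{transfer}, Proposition~\ref{main} applies to $f(s)=F(s^m)$. The second part then provides a harmonic polynomial $h_0$ such that $p-h_0$ is constant on each irreducible component of $V$. If $\mathcal G$ contains a parabolic germ, these constants are $0$. If not, they are all equal by Lemma~\ref{connected}, and we add their common value to $h_0$. In both cases $p$ has a polynomial solution. Proposition~\ref{deg} now yields the bounds $N+k$ and $2N+2$.

Finally, let $P$ be squarefree with $d\geq3$. The polynomials of degree at most $3$ form a space of dimension $10$, spanned by the harmonic ones and the data \eqref{three}. Only the multiples of $P$ vanish on $V$, so their restrictions to $V$ span at least $9$ dimensions. As $2\cdot3+2=8$, one of the data \eqref{three} has no entire solution.\qed

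\section{Detection of Conics}\label{conics}
\subsection{Proof of Theorem~\ref{T3}}
\subsubsection*{Necessity}
Assume that every polynomial has the required decomposition. Then $P$ divides $|x|^2-h$ for some harmonic polynomial $h$, which we may take real. If $\deg h\leq2$, then $d\leq2$. If $n:=\deg h\geq3$, the leading form of $|x|^2-h$ is $Az^n+\bar Aw^n$, which is squarefree. So $P$ is squarefree, and Theorem~\ref{T2} gives $d\leq2$ again.

Suppose now that $d=2$ and $k\geq2$. After a similarity, $V$ is either the pair of lines of angles $\pm\theta$ through the origin or the hyperbola
\[
z=\cosh(t+i\theta),\qquad w=\cosh(t-i\theta),\qquad(t\in\mathbf C),
\]
with $2k\theta\in\pi\mathbf Z$. In the first case $z^k=\pm w^k$ on $V$. In the second $T_k(z)=\pm T_k(w)$ on $V$, where $T_k$ is the Chebyshev polynomial. So $V$ is nodal.

By Proposition~\ref{deg}, every datum of degree at most $k$ then has a solution of degree at most $k$. The harmonic polynomials of degree at most $k$ span $2k+1$ dimensions, and a nonzero one vanishes on $V$. Their restrictions thus span at most $2k$ dimensions. But the restrictions of all the data of degree at most $k$ span $\binom{k+2}{2}-\binom k2=2k+1$ dimensions, a contradiction.

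\subsubsection*{Sufficiency}
If $d=1$, we may assume that $P=x_2$, and the datum $p(x_1,x_2)$ has the solution obtained by substituting $z$ for $x_1$ in $p(x_1,0)$.

If $d=2$ and $k\leq1$, we use the classical argument recalled in \cite{KL2}. Suppose that $Pq$ is harmonic for some polynomial $q\neq0$. It is a non-constant solution for the zero datum. By Lemma~\ref{nonreal} and Proposition~\ref{deg} with $N=0$, we have $k\geq1$ and the leading form of $Pq$ is squarefree. Then $P_2$ has two distinct factors, so $k\geq2$, a contradiction.

Hence $q\mapsto\Delta(Pq)$ is injective, and therefore bijective, on the polynomials of degree at most $n$, for each $n$. Given $p$, choose $q$ with $\Delta(Pq)=\Delta p$. Then $p-Pq$ is harmonic.\qed

\subsection{Proof of Theorem~\ref{T4}}
The second statement follows from the first, because $\partial\Omega$ then lies in the zero set of the nonzero polynomial $|x|^2-\Re h$, where $h$ is the solution for $|x|^2$.

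For the first, take a real polynomial vanishing on $\partial\Omega$, and let $P$ be the product of its distinct real irreducible factors that have infinitely many zeros on $\partial\Omega$. These factors are irreducible over $\mathbf C$, because the product of two coprime conjugate polynomials has finitely many real zeros. The set $E:=\partial\Omega\setminus V$ is finite.

Let $h$ be harmonic in $\mathbf R^2$ and equal to $p$ on $\partial\Omega$. Each component of $V$ contains infinitely many points of $\partial\Omega$, so $h=p$ on $V$. By Theorem~\ref{T1}, there is a polynomial solution $h_0$. The difference $h-h_0$ is bounded in $\Omega$ and vanishes on $\partial\Omega\setminus E$. By the maximum principle, which allows finitely many exceptional boundary points, $h=h_0$.

If the three data \eqref{three} are solvable, Theorem~\ref{T2} gives $d\leq2$. The domain $\Omega$ contains every component of $\mathbf R^2\setminus(V\cup E)$ that it meets. Among lines and conics, only an ellipse has a bounded complementary component. So $\Omega$ is the interior of an ellipse, possibly with some points of $E$ removed. If $h$ is the solution for $|x|^2$, the function $h-|x|^2$ vanishes on the ellipse and has Laplacian $-4$, so it is positive inside. Since it vanishes on $\partial\Omega$, no point has been removed.\qed

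\section{Conclusion}\label{conclusion}
We have shown that on a plane algebraic curve, a polynomial datum either has a polynomial solution, of explicitly bounded degree, or has no solution harmonic in the whole plane. This settles the problem of Chamberland and Siegel and reduces the characterization of ellipses to three data.

Two questions are not answered here. For entire solutions, we do not know whether the data \eqref{three} characterize the ellipse when the boundary is not assumed to be algebraic. Our proofs also rely on the decomposition $h=F(z)+G(w)$, so they give no information on the Khavinson--Shapiro conjecture in dimension three or more.

\end{document}
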